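# Two 2-packings suffice in every degree, even with lists

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hou, Liu and Wang proved that every connected subcubic graph except the Petersen graph is packing $(1,1,2,2)$-colourable. We prove that, for every $\Delta\ge3$, every connected graph of maximum degree at most $\Delta$ other than the Petersen graph is packing $(1^{\Delta-1},2,2)$-*choosable*. For $\Delta=3$ the best previous list result needed three colours of type 2. For $\Delta\ge4$ the best previous general result needed $\Delta$ of them, even without lists. For large $\Delta$ we also prove packing $(1^{\Delta-1},2,3)$-colourability, where neither the 2 nor the 3 can be increased.

## 1. Introduction

Graphs are finite and simple. A *$j$-packing* is a set of vertices at pairwise distance greater than $j$. A graph is *packing $(s_1,\dots,s_r)$-colourable* if its vertices can be partitioned into an $s_1$-packing, …, an $s_r$-packing. Exponents denote repetition.

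In the list version, every colour has type 1 or type 2, and the vertices receiving a given colour of type $j$ must form a $j$-packing. A graph is *packing $(1^\ell,2^m)$-choosable* if it can be so coloured whenever each list has $\ell$ colours of type 1 and $m$ colours of type 2.

### Previous results

The best results we know are the following.

* **Subcubic graphs.** Hou, Liu and Wang [5] proved that every connected subcubic graph except the Petersen graph is packing $(1,1,2,2)$-colourable. This followed work of Liu, Zhang and Zhang [6] and of El Zein and Mortada [3]. The Petersen graph has no such colouring [4].
* **Lists.** Choi and Liu [2] proved that every subcubic graph is packing $(1^2,2^3)$-choosable.
* **Higher degree.** Mortada and Togni [8] proved that every graph of maximum degree $\Delta\ge3$ is packing $(1^{\Delta-1},2^{\Delta})$-colourable.
* **A 3-packing as the last class.** Gastineau and Togni [4] asked whether $(1,1,2,3)$ suffices for connected subcubic graphs other than the Petersen graph. This is conjectured in [5]. Mortada, El Zein and Al Hajjar [7] proved it for claw-free graphs.

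### New results

For $X\subseteq V(G)$, let $G^2[X]$ be the graph on $X$ joining vertices at distance at most 2 in $G$.

**Theorem 1.** *Let $\Delta\ge3$, and let $G$ be a connected graph of maximum degree at most $\Delta$. If $\Delta=3$, assume that $G$ is not the Petersen graph. Let $L$ assign a list of $\Delta-1$ colours to each vertex. Among the smallest sets $X$ for which $G-X$ is properly $L$-colourable, there is one such that $G^2[X]$ is a forest.*

Forests are 2-choosable. Applying Theorem 1 to the colours of type 1 therefore gives the following.

**Corollary 2.** *Every graph as in Theorem 1 is packing $(1^{\Delta-1},2,2)$-choosable. In particular:*

1. *every connected subcubic graph except the Petersen graph is packing $(1,1,2,2)$-choosable;*
2. *for $\Delta\ge4$, every graph of maximum degree at most $\Delta$ is packing $(1^{\Delta-1},2,2)$-colourable.*

Part 1 strengthens both the main theorem of [5] and the bound of [2]. Part 2 replaces the $\Delta$ 2-packings of [8] by two. The graph $K_{\Delta+1}$ shows that no class can be dropped.

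**Theorem 3.** *There is $\Delta_0$ such that, for $\Delta\ge\Delta_0$, every graph of maximum degree at most $\Delta$ is packing $(1^{\Delta-1},2,3)$-colourable. For every $\Delta\ge3$, the corresponding statements for $(1^{\Delta-1},3,3)$ and $(1^{\Delta-1},2,4)$ are false.*

Theorem 3 uses a theorem of Reed [9]; by a recent preprint of Chen [1], one can take $\Delta_0=750$. We do not settle the $(1,1,2,3)$ conjecture for subcubic graphs.

The proof of Theorem 1 is self-contained, so it also reproves the theorem of [5]. The extremal choice in Section 2 comes from [6], and recolouring along cycles appears in [3, 5]. The idea of pushing a cycle of $G^2[X]$ through the graph, and showing that it cannot return, comes from [5]. For $\Delta\ge4$ it can return, through a vertex with many neighbours in $X$. We deal with this by growing a search tree and counting the ways of leaving and entering its nodes.

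## 2. Optimal colourings and obstacles

In Sections 2–5, $G$ and $L$ are as in Theorem 1, and $k=\Delta-1\ge2$.

A *colouring* is a proper partial $L$-colouring $\varphi$. Its uncoloured vertices are *holes*. Write $X(\varphi)$ for the set of holes, and put $H(\varphi)=G^2[X(\varphi)]$. Call $\varphi$ *optimal* if it has as few holes as possible and, subject to this, as many edges of $G$ between holes as possible.

Let $\varphi$ be optimal. Every hole $u$ sees all $k$ colours of $L(u)$ on its at most $k+1$ neighbours. It is therefore adjacent to at most one other hole. Call $u$ *paired* if it is adjacent to a hole, and *single* otherwise.

A neighbour $a$ of $u$ is *critical* for $u$ if it has a colour in $L(u)$ that no other neighbour of $u$ has. The same count gives:

> **(A)** All coloured neighbours of a paired hole are critical. A single hole $u$ has at most two non-critical neighbours. If it has two, then $u$ has degree $k+1$, and these two are exactly its neighbours of some colour $i\in L(u)$.

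If $a$ is critical for $u$, to *slide* $u$ to $a$ is to give $u$ the colour of $a$ and uncolour $a$.

A *link* is a coloured vertex adjacent to at least two holes. A coloured vertex $c$ is *loose* if some colour of $L(c)\setminus\{\varphi(c)\}$ appears on no neighbour of $c$.

**Lemma 4.** *Let $\varphi$ be optimal and let $u$ be a hole.*

*(a) If $u$ is single and $a$ is critical for $u$, then sliding $u$ to $a$ gives an optimal colouring in which $a$ is single. In particular, $a$ is not a link of $\varphi$.*

*(b) If $u$ has a loose neighbour $c$, then $u$ is single and has exactly $k$ other neighbours. They have distinct colours, and none is a link. Each is critical for $u$ either in $\varphi$ or after recolouring $c$.*

*Proof.* (a) The slide preserves the number of holes and destroys no edge between holes. By optimality it creates none.

(b) If $c$ were critical, we could recolour $c$ and colour $u$. So $c$ is not critical, and $u$ is single by (A). The other neighbours of $u$ show all colours of $L(u)$, so there are exactly $k$ of them and their colours are distinct. Each is critical whenever its colour differs from that of $c$. By (a), none is a link. ∎

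A *star* consists of a vertex $c$ adjacent to at least three holes, together with all holes adjacent to it. The *centre* $c$ is coloured and has at most $k-2$ coloured neighbours, so it is loose. By Lemma 4(b), the holes of a star are single, and the centre is the only link adjacent to any of them. Thus they form a complete component of $H(\varphi)$, and **the centre is the only common neighbour of any two of them**.

A *ring* is a cycle of $G$ with at least three holes, no two consecutive coloured vertices, and no chord joining two holes. Its coloured vertices are links.

**Lemma 5.** *Let $C$ be a ring of an optimal colouring.*

*(a) Either all holes on $C$ are single, or exactly two are paired and these are consecutive on $C$. All coloured vertices of $C$ have the same colour $i$, called the colour of $C$. For each hole $u$ on $C$, we have $i\in L(u)$, and the neighbours of $u$ of colour $i$ are exactly its coloured neighbours along $C$.*

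*(b) No vertex of $C$ is loose, each coloured vertex of $C$ is adjacent to exactly two holes, and $C$ is induced.*

*(c) For any $v\in V(C)$, we can change the colouring on $C$ alone so that it stays optimal, $C$ stays a ring of colour $i$, and $v$ is a single hole. We call this* rotating $C$.

*(d) No vertex outside $C$ is adjacent to two vertices at distance two along $C$. Every hole outside $C$ is at distance at least three from $V(C)$.*

*Proof.* (a) The two neighbours along $C$ of a single hole $u$ are links. By Lemma 4(a) and (A), they are exactly the neighbours of $u$ of some colour in $L(u)$. This proves (a) if all holes on $C$ are single.

Otherwise let $x$ be a paired hole on $C$. Walk along $C$ from $x$, starting with a coloured vertex, until the first paired hole $y$ is reached. This arc alternates between holes and coloured vertices, and its coloured vertices have one colour $i$. By (A), $y\ne x$. Also, every hole on the arc has $i$ in its list and has all its neighbours of colour $i$ on the arc.

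If $x$ and $y$ were non-adjacent, we could uncolour the coloured vertices of the arc and give all its holes colour $i$, reducing the number of holes. So $xy$ is an edge. It is not a chord, and hence $C$ is the arc together with $xy$.

(b) Each coloured vertex of $C$ is next to a single hole on $C$, and that hole is adjacent to a second link. By Lemma 4(b) the vertex is not loose, so it is adjacent to only two holes. This excludes chords between a hole and a coloured vertex. Chords between coloured vertices are excluded by (a).

(c) Suppose all holes on $C$ are single. Give them colour $i$ and uncolour the other vertices of $C$. No edge between holes is lost, so the result is optimal. The cycle is still a ring, and its holes are single by (a). One of these two colourings is as required.

Suppose instead that $x,y$ are the adjacent holes on $C$, so $|C|$ is odd. Slide $x$ to its coloured neighbour along $C$. This destroys one edge between holes and creates another, two steps further along $C$. The colouring stays optimal and $C$ stays a ring. By repeating, we can put the adjacent pair on any edge of $C$, and so make any prescribed vertex a single hole.

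(d) Take $v\in V(C)$ and rotate so that $v$ is a single hole. The vertices two steps from $v$ along $C$ are then holes. Every neighbour of $v$ outside $C$ is critical, so it is coloured and adjacent to no other hole. As $v$ is arbitrary, both statements follow. ∎

It follows that the holes of a ring form a component of $H(\varphi)$, and that this component is a cycle.

An *obstacle* is a star or a ring. In both cases:

> **(B)** The vertices of an obstacle are its holes and all links adjacent to its single holes.

**Lemma 6.** *If $\varphi$ is optimal, every component of $H(\varphi)$ containing a cycle is the hole set of a unique obstacle.*

*Proof.* If three holes of the component have a common neighbour, we have a star. Otherwise, take a cycle in the component, and insert a common neighbour between any two consecutive holes that are non-adjacent in $G$. The inserted vertices are coloured and distinct. We obtain a cycle of $G$ with at least three holes and no two consecutive coloured vertices.

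If this cycle has a chord between holes, one of the two shorter cycles through the chord has the same properties. Repeating gives a ring. Uniqueness follows from (B). ∎

## 3. Leaving an obstacle

Let $f(\varphi)$ be the least number of vertices whose deletion makes $H(\varphi)$ a forest. A ring contributes $1$ to $f$, and a star with $h$ holes contributes $h-2$. Call $\varphi$ *extremal* if it minimizes $f$ among optimal colourings. We must prove that this minimum is $0$.

Let $O$ be an obstacle of an extremal colouring $\varphi$. An *exit* of $O$ is an ordered pair $(v,a)$ of adjacent vertices such that $v\in V(O)$, $a\notin V(O)$, and $v$ is not the centre if $O$ is a star. Its *head* is $a$, which is a coloured vertex. There are $k-1$ exits at each vertex of a ring, and $k$ exits at each hole of a star.

To *take* the exit, first rotate the ring or recolour the centre, if necessary, so that $v$ is a single hole and $a$ is critical for it. This preserves extremality. Then slide $v$ to $a$. We fix one way of doing this for each exit.

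The resulting colouring $\varphi'$ is optimal and agrees with $\varphi$ outside $V(O)\cup\{a\}$. In it, $a$ is a single hole. The set $R$ of holes of $\varphi'$ in $V(O)$ is the *remnant*.

The components of $H(\varphi')-a$ are $R$ and the components of $H(\varphi)$ outside $O$. This graph can be made a forest by deleting $f(\varphi)-1$ vertices. Hence $\varphi'$ is extremal, and $a$ lies on a cycle of $H(\varphi')$.

Thus $a$ belongs to an obstacle $O'$, which we say the exit *produces*. The other holes of $O'$ form one component $K$ of $H(\varphi')-a$, called the *target*. We have $|K|\ge2$, and:

> **(C)** Every other hole of $\varphi'$ within distance two of $a$ lies in the target.

The exit is *closed* if $K=R$ and $O,O'$ are not both stars. Otherwise it is *open*.

**Lemma 7.** *Let $s,s'$ be distinct holes of an obstacle $O$ of an extremal colouring. The open exits at $s$ and $s'$ together have at least $k-1$ distinct heads.*

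*Proof.* We call rings of length five and six *pentagons* and *hexagons*.

**Step 1: closed exits of rings.** Let $(v,a)$ be a closed exit of a ring $C$ of colour $i$. We first show:

> **(D)** The exit does not produce a ring of colour $i$.

Otherwise the two neighbours of $v$ along $C$ lie on the new ring, by Lemma 5(a). Each is adjacent to two holes of the new ring, but to only one vertex of $R$. So both are adjacent to $a$, contradicting Lemma 5(d).

If $|C|\ge6$, then $R$ contains a single hole with two neighbours of colour $i$. Any ring through this hole has colour $i$. By (D), the exit produces a star. Since $R$ induces a path in $H(\varphi')$, this forces $R$ to consist of two single holes. So $C$ is a hexagon, and the centre of the new star is the vertex opposite $v$.

In particular, rings of length at least seven have no closed exits. For them, the $k-1$ exits at $s$ prove the lemma.

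For hexagons, stars and pentagons we prove that:

* the heads of exits at $s$ differ from those at $s'$;
* if $k\ge3$, there are at least $k-2$ open exits at each hole;
* if $k=2$, all exits are open.

This suffices, since $2(k-2)\ge k-1$ for $k\ge3$. For hexagons and stars, the first assertion follows from (B).

**Step 2: hexagons.** Let $C=c_0c_1\dots c_5$. By Step 1 and (C), an exit $(c_0,a)$ is closed exactly when $a$ is adjacent to $c_3$. Suppose this holds. The exit produces a star $S$ with centre $c_3$ and holes $a,c_2,c_4$.

Consider an exit $(c_2,b)$ of $S$ such that $b$ is within distance two of $a$ or $c_4$, and is not adjacent to $c_3$. By (C), its target is $\{a,c_4\}$. It cannot produce a star, because $c_3$ is the only common neighbour of $a$ and $c_4$. So it produces a hexagon with holes $b,a,c_4$.

Apply this with $b=c_1$. By (B), the new hexagon has the form $a\,c_0\,c_1\,a_1\,c_4\,c_3$. By Lemma 5(b,d) for this hexagon, $a$ is the only common neighbour of $c_0$ and $c_3$. By symmetry, each vertex of $C$ has at most one closed exit. This settles $k\ge3$.

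Now let $k=2$. The exit $(c_1,a_1)$ of $C$ is also closed. Repeating the argument gives vertices $a_0=a,a_1,a_2$ outside $C$, with $a_j$ adjacent to $c_j$ and $c_{j+3}$. They are distinct because $G$ is subcubic.

Taking $b=a_2$ above shows that $a_0$ and $a_2$ have a common neighbour, necessarily outside $C$. By symmetry, so do any two of the $a_j$. Each $a_j$ has at most one neighbour outside $C$, so one vertex is adjacent to all three. These ten vertices span the Petersen graph. As $G$ is connected and subcubic, it is the Petersen graph, a contradiction.

**Step 3: stars.** Let $(u,a)$ be a closed exit of a star with centre $c$. It produces a ring, which contains $c$ by (B). By Lemma 5(b), in the new colouring $c$ is not loose and is adjacent to exactly two holes. Hence $|R|=2$, and the new ring is a hexagon in which $c$ is opposite $a$.

Since $u$ is adjacent to $a$ and $c$, the pair $(a,u)$ is a closed exit of this hexagon. By Step 2, this is impossible when $k=2$.

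For $k\ge3$, let $F$ be the set of colours in $L(c)$ that appear on no neighbour of $c$ under $\varphi$. Then $|F|\ge2$. The only change on the neighbours of $c$ is that $u$ receives $\varphi(a)$. Since $c$ is no longer loose, $|F|=2$ and $\varphi(a)\in F$. The $k$ heads at $u$ have distinct colours, so at most two exits at $u$ are closed.

**Step 4: pentagons.** Let $C=c_0c_1\dots c_4$, with indices modulo 5. An exit at $c_j$ has remnant $\{c_{j+2},c_{j+3}\}$. These holes are adjacent, so a closed exit produces another pentagon.

We first prove a statement that applies to every pentagon of every extremal colouring:

> **(E)** No vertex outside a pentagon has two neighbours on it.

By Lemma 5(d), such a vertex $a$ would be adjacent to consecutive vertices, say $c_0,c_1$. After the exit $(c_0,a)$, the vertex $c_1$ is a link between $a$ and $c_2$. By (C) the exit is closed, and by (B) the new ring contains $c_1$. This contradicts (D).

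Let $N_j$ be the set of neighbours of $c_j$ outside $C$. By (E) these sets are disjoint. Let $Z_j\subseteq N_j$ be the set of heads of closed exits at $c_j$.

For $a\in Z_j$, the pentagon produced has the form $a\,b\,c_{j+2}\,c_{j+3}\,b'$, with $b\in N_{j+2}$ and $b'\in N_{j+3}$. Both $b$ and $b'$ are within distance two of $c_j$, so (C) gives $b\in Z_{j+2}$ and $b'\in Z_{j+3}$.

If $k=2$ and some $Z_j$ is non-empty, it follows that $Z_j=\{b_j\}$ for all $j$, with $b_j$ adjacent to $b_{j+2}$. Then $G$ is the Petersen graph, a contradiction.

It remains to prove $|Z_j|\le1$. Suppose $a,a'\in Z_0$ are distinct, and let $b\in Z_2$ be adjacent to $a$. Consider three exits of $C$, each taken from $\varphi$.

* The exit $(c_2,b)$ produces a pentagon $C'=b\,a\,c_0\,c_4\,e$ with $e\in Z_4$. It contains $a$ by (B).
* The exit $(c_4,e)$ produces a pentagon $C''$ containing the path $e\,b\,c_2\,c_1$, again by (B).
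* The exit $(c_0,a')$ produces a pentagon $a'\,p\,c_2\,c_3\,q$, with $p\in N_2$ and $q\in N_3$.

We have $\varphi(p)=\varphi(q)$. By Lemma 5(d), neither $p$ nor $q$ is adjacent to a hole of $\varphi$ outside $C$. Also $a'\notin V(C')$, and $a'$ is adjacent to $c_0$. So (E) gives $p,q\notin V(C')$.

Now take the exit $(c_2,b)$ of $C$, followed by the exit $(c_0,a')$ of $C'$. The holes are then $a',b,e$ and the holes of $\varphi$ outside $C$. The vertices $p,q$ still have the same colour, so they are the only possible links adjacent to $a'$. Hence the target is $\{b,e\}$, the new obstacle is a ring, and both $p$ and $q$ are links.

In particular, $p$ is adjacent to $b$ or $e$. It is also adjacent to $c_2$. It does not lie on the induced cycle $C''$, where the neighbours of $c_2$ are $b$ and $c_1$. This contradicts (E) for $C''$. ∎

## 4. Returning to an obstacle

The next lemma says that a hole arriving from elsewhere can complete the remnant of an obstacle only at the centre of a star.

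**Lemma 8.** *Let $O$ be an obstacle of an extremal colouring $\varphi$. Let $R$ be its hole set with one hole removed, the removed hole being single. Let $t,t'$ be distinct holes outside $O$, joined by a path of length at most two, and let $z$ be a neighbour of $t$ not on this path.*

*If $R\cup\{z\}$ is the hole set of an obstacle $O^*$ of some optimal colouring $\psi$, then $O$ and $O^*$ are stars with the same centre.*

*Proof.* The hole $t$ is at distance at least three from $R$, so $z$ is neither in $R$ nor adjacent to it. If $O$ is a ring, then $z$ has no neighbour in $V(O)$, by Lemma 5(d).

Suppose $O^*$ is a star with centre $c$. Then $R$ is independent in $G$, so its holes are single in $\varphi$. Since $|R|\ge2$, (B) gives $c\in V(O)$. As $c$ is adjacent to $z$, the obstacle $O$ is not a ring. Hence it is a star with centre $c$.

Suppose now that $O^*$ is a ring, and let $a,b$ be the neighbours of $z$ along it. Both are coloured in $\psi$ and adjacent to vertices of $R$.

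Neither lies in $V(O)$. For a ring $O$ this was noted above. For a star $O$, the only candidate is its centre, which would then be adjacent to at least three holes of $\psi$, contrary to Lemma 5(b). So $a$ and $b$ are heads of exits of $O$. Let $\varphi_a$ and $\varphi_b$ be obtained from $\varphi$ by taking these exits separately.

By (C), both exits have as target the component $K$ of $H(\varphi)$ containing $t$ and $t'$. By (B), both new obstacles contain the link $z$. Neither is a star, since $t$ and $t'$ are joined by a path of length at most two avoiding $z$. So they are rings $C_a$ and $C_b$.

No neighbour of a vertex of $K$ lies in $V(O)$. Neither $a$ nor $b$ is such a neighbour, since they become single holes. Thus $\varphi,\varphi_a,\varphi_b$ agree on all neighbours of $K$, and both rings have colour $\varphi(z)$. By Lemma 5(a),
$$V(C_a)\setminus\{a\}=K\cup\{w\in N(K):\varphi(w)=\varphi(z)\}=V(C_b)\setminus\{b\}.$$
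Both rings are induced, so this set induces a path whose ends are adjacent to both $a$ and $b$. The vertex $b$ now contradicts Lemma 5(d) for $C_a$. ∎

## 5. Proof of Theorem 1

Let $\varphi_0$ be extremal, and put $X_0=X(\varphi_0)$ and $H_0=H(\varphi_0)$. Suppose, for a contradiction, that a component $P_0$ of $H_0$ contains a cycle. We identify components with their vertex sets.

### The search tree

We build a rooted tree $T$ whose nodes are distinct components of $H_0$. Each node $Q$ carries an extremal colouring $\varphi_Q$ and an obstacle $O_Q$ whose hole set contains $Q$. The root is $P_0$. It carries $\varphi_0$ and the obstacle with hole set $P_0$.

A *$Q$-exit* is an open exit $(t,z)$ of $O_Q$ in $\varphi_Q$ with $t\in Q$.

Process each node $Q$ once, as follows. For every component $P$ of $H_0$ that is not yet in $T$ and is the target of a $Q$-exit, make $P$ a child of $Q$. Choose a $Q$-exit with target $P$, **choosing one that produces a ring if possible**. Let $\varphi_P$ and $O_P$ be the resulting colouring and obstacle. Thus the holes of $O_P$ are the vertices of $P$ and one further hole, which is single.

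By induction, the components of $H(\varphi_Q)$ are:

* the hole set of $O_Q$;
* one remnant of $O_A$ for each proper ancestor $A$ of $Q$;
* all components of $H_0$ that are not on the path from the root to $Q$.

Call $Q$ a *star node* or a *ring node* according to the type of $O_Q$. Call it *terminal* if none of its children is a ring node.

**Claim.** *If $Q$ is terminal, then the head of every $Q$-exit is adjacent to the centre of $O_P$ for some star node $P$.*

*Proof.* Let $(t,z)$ be a $Q$-exit with target $K$. Since $|Q|\ge2$, the vertex $t$ has a neighbour $t'\in Q$ in $H_0$. Either $t,t'$ are adjacent in $G$, or one of them is single and (B) applies. In both cases they are joined by a path of length at most two inside $V(O_Q)$. This path avoids $z$.

There are three possibilities for $K$.

*Case 1: $K$ is the remnant of $O_Q$.* The exit is open, so $O_Q$ and the new obstacle are both stars. They share at least two holes, so they have the same centre.

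*Case 2: $K$ is a remnant of $O_A$ for a proper ancestor $A$ of $Q$.* In $\varphi_A$, the vertices $t,t'$ are holes outside $O_A$. Apply Lemma 8 to $O_A$ with $R=K$, after the rotation, if any, used to leave this remnant. It shows that $O_A$ is a star whose centre is adjacent to $z$.

*Case 3: $K$ is a component $P$ of $H_0$ not on the path from the root to $Q$.* By construction, $P$ is a non-root node of $T$.

If $Q$ is an ancestor of $P$, then $P$ was not in $T$ before $Q$ was processed, so $P$ is a child of $Q$. As $Q$ is terminal, no $Q$-exit with target $P$ produces a ring. So $O_P$ and the new obstacle are both stars. They share the holes in $P$, and hence have the same centre.

If $Q$ is not an ancestor of $P$, then $t,t'$ are holes of $\varphi_P$ outside $O_P$. Apply Lemma 8 to $O_P$ with $R=P$. ∎

### The count

Let $m$ be the number of non-root star nodes. Delete from $T$ the edge joining each of them to its parent. This leaves $m+1$ subtrees, and a deepest node of each is terminal. So there are at least $m+1$ terminal nodes.

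Let $W$ be the set of heads of $Q$-exits, over all terminal nodes $Q$. Distinct components of $H_0$ have no common neighbour in $G$, so distinct nodes contribute disjoint sets of heads. By Lemma 7,
$$|W|\ge(m+1)(k-1).$$

No vertex of $W$ lies in $X_0$. Indeed, a vertex of $X_0$ adjacent to $t\in Q$ belongs to $Q\subseteq V(O_Q)$, so it is not the head of a $Q$-exit.

For a non-root star node $P$, the centre of $O_P$ is adjacent to the $|P|\ge2$ vertices of $P\subseteq X_0$. It therefore has at most $k-1$ neighbours in $W$. If the root is a star node, its centre has at least three neighbours in $X_0$, and so at most $k-2$ in $W$. The Claim gives
$$|W|\le m(k-1)+(k-2).$$
This contradicts the lower bound. Hence $H_0$ is a forest, and $X=X_0$ proves Theorem 1. ∎

## 6. Proof of Theorem 3

We first show that all $\Delta$-cliques can be destroyed. A Hall-type argument is also used for claw-free subcubic graphs in [7].

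**Lemma 9.** *Let $\Delta\ge3$, and let $G$ have maximum degree at most $\Delta$. Then $G$ has a 2-packing $A$ and a disjoint 3-packing $B$ such that $G-A-B$ contains no $K_\Delta$.*

*Proof.* In each component isomorphic to $K_{\Delta+1}$, put one vertex in $A$ and another in $B$. We may now assume there is no such component.

If distinct $\Delta$-cliques $Q,Q'$ share a vertex $v$, then $Q\cup Q'=N[v]$ and $|Q\cap Q'|=\Delta-1$. Any $\Delta$-clique meeting $Q\cup Q'$ therefore contains a vertex of $Q\cap Q'$, and so lies in $Q\cup Q'$. This union induces $K_{\Delta+1}$ minus an edge, whose only $\Delta$-cliques are $Q$ and $Q'$.

Call these unions, and the $\Delta$-cliques meeting no other $\Delta$-clique, *blocks*. Blocks are disjoint, and each vertex of a block has at most one neighbour outside it.

A block is *sealed* if some vertex lies in all its $\Delta$-cliques and has no neighbour outside it. Every block of size $\Delta+1$ is sealed. An unsealed block is a $\Delta$-clique with exactly $\Delta$ edges leaving it.

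Partition $V(G)$ into blocks and singletons. At most $\Delta$ edges leave each part. By Hall's theorem, there is an injection $\pi$ from the unsealed blocks to the parts such that $\pi(Q)\ne Q$ and there is an edge $v_Qw_Q$ with $v_Q\in Q$ and $w_Q\in\pi(Q)$.

Let $\mathcal Q$ be the family of unsealed blocks $Q$ for which $\pi(Q)$ is a block. Choose a maximal subfamily $\mathcal I\subseteq\mathcal Q$ with no edges between distinct members. Put $B=\{v_Q:Q\in\mathcal I\}$. Form $A$ by choosing one vertex from each other block:

* in a sealed block, a vertex witnessing that it is sealed;
* in an unsealed block $Q\notin\mathcal Q$, the vertex $v_Q$;
* in $Q\in\mathcal Q\setminus\mathcal I$, a vertex with a neighbour in a member of $\mathcal I$, which exists by maximality.

Then $A\cup B$ meets every $\Delta$-clique.

Each vertex of $A$ has at most one neighbour outside its block. That neighbour is a singleton part or lies in a member of $\mathcal I$, so it is in no block meeting $A$. These outside neighbours are distinct, because $\pi$ is injective and each vertex of a block has at most one outside neighbour. So the vertices of $A$ have disjoint closed neighbourhoods, and $A$ is a 2-packing.

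For distinct $Q,Q'\in\mathcal I$, the four blocks $Q,Q',\pi(Q),\pi(Q')$ are distinct. There is no edge between $Q$ and $Q'$. The only neighbour of $w_Q$ outside $\pi(Q)$ is $v_Q$, and similarly for $w_{Q'}$. Hence $N[v_Q]=Q\cup\{w_Q\}$ and $N[v_{Q'}]=Q'\cup\{w_{Q'}\}$ are disjoint and have no edge between them. So $B$ is a 3-packing. ∎

Reed [9] proved that there is $\Delta_0$ such that every graph $F$ with $\Delta(F)\ge\Delta_0$ satisfies
$$\chi(F)\le\max\{\omega(F),\Delta(F)-1\}.$$
Chen [1] proves this with $\Delta_0=750$. We may assume $\Delta_0\ge4$.

Let $\Delta\ge\Delta_0$, and let $F=G-A-B$ be as in Lemma 9, so $\omega(F)\le\Delta-1$. Then $\chi(F)\le\Delta-1$, by this inequality if $\Delta(F)=\Delta$, and by Brooks' theorem otherwise. This proves the first assertion of Theorem 3.

For the second assertion, start with a $\Delta$-regular graph and replace each vertex by a $\Delta$-clique, attaching one original edge to each vertex of the clique. Each clique must contain a vertex outside the $\Delta-1$ independent sets.

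Starting from $K_{\Delta+1}$, we get a graph of diameter at most three with $\Delta+1$ disjoint cliques. Two 3-packings contain at most two vertices in total. So this graph is not packing $(1^{\Delta-1},3,3)$-colourable.

Starting from $K_{\Delta,\Delta}$, we get a graph of diameter at most four. In a packing $(1^{\Delta-1},2,4)$-colouring, the 4-packing has at most one vertex. So the 2-packing meets every clique on one side of the bipartition, and contains a vertex $v$ on the other side. The outside neighbour of $v$ lies in a clique containing another vertex of the 2-packing. That vertex is within distance two of $v$, a contradiction. ∎
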